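\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\LARGE\textsc{One-ended mapping class groups and Artin groups are fraction groups}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
\begin{minipage}{0.78\textwidth}
\textsc{Abstract.} Kielak proved that a finitely generated group with infinitely many ends is never of the form $PP^{-1}$ with $P$ a proper finitely generated subsemigroup. We prove the converse for infinite Artin groups, infinite mapping class groups, and their subgroups of finite index. We also show that $\Aut(F_n)$ and $\Out(F_n)$ are of this form for $n\geqslant5$. In all these cases $P$ has no units, and its positive words are quasi-geodesics. Finally, a group of subexponential growth is of this form if and only if its abelianisation is infinite.
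\end{minipage}
\end{center}

\bigskip

\section{Introduction}

A subsemigroup $P$ of a group $G$ which avoids the identity defines a left-invariant partial order, in which $g<h$ means $g^{-1}h\in P$. Any two elements have a common upper bound precisely when $G=PP^{-1}$. Let us call $G$ a \emph{fraction group} if $G=PP^{-1}$ for some proper finitely generated subsemigroup $P$. Settling a conjecture of Navas, Kielak~\cite{kielak} showed that a finitely generated group with infinitely many ends is not a fraction group.

Here we show that there is no other obstruction for infinite Artin groups, for infinite mapping class groups, for $\Aut(F_n)$ and $\Out(F_n)$ with $n\geqslant5$, or for subgroups of finite index in any of these (Theorem~\ref{thm: main}). The semigroups we construct satisfy $PP^{-1}=P^{-1}P=G$, and they are \emph{undistorted}: the length in $G$ of a product of $k$ generators of $P$ is bounded below linearly in $k$. In particular each of these groups carries a directed left-invariant partial order with a finitely generated cone and finite intervals.

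The standard examples of fraction groups come from a central element of infinite order, as for Garside groups, from a map onto $\Z$, or from a total order with a finitely generated positive cone (see for instance~\cite{dd,su}). None of these is available for $\Out(F_n)$ with $n\geqslant 5$, or for the mapping class group of a closed surface of genus at least $3$, since these groups have trivial centre, finite abelianisation, and torsion. Indeed $\Out(F_n)$ has property~(T) in this range~\cite{kkn,kno}. An Artin group is the group of fractions of its Artin monoid only in spherical type~\cite{bs}, and the Garside structures used in Euclidean type have infinitely many generators~\cite{ms}. If one allows $P$ to contain a large group of units, then Artin groups can be treated using the Bieri--Neumann--Strebel invariant. For them the point of our theorem is that $P$ is undistorted.

The proof has two parts. First we give a criterion in terms of a Lipschitz function on $G$ and a family of elements, connected by commutation, along which the function increases. Such families are a standard tool in the study of the Bieri--Neumann--Strebel invariant (see~\cite{kmm}), an invariant which Heuer and Kielak~\cite{hk} extended to quasimorphisms. We use a large power of an element as a counter, an idea related to the use of a central factor $\Z$ by Antol\'in, Rivas and Su~\cite{ars}. Then we have to find the Lipschitz functions. For Artin groups and mapping class groups they are already in the literature. For $\Out(F_n)$ we build one from subfactor projections~\cite{bf,taylor}, taking the work of Bestvina, Bromberg and Fujiwara~\cite{bbf1,bbf2} as our model.

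We finish with two obstructions. A group of subexponential growth is the group of fractions of every subsemigroup which generates it. We prove that it is a fraction group in our sense exactly when its abelianisation is infinite. We also show that undistorted semigroups as above do not exist in non-elementary relatively hyperbolic groups.

We do not obtain a characterisation of all fraction groups. In particular, we leave open the cases of $\Out(F_3)$, $\Out(F_4)$, and $\SL_n(\Z)$ with $n\geqslant3$.

\section{The results}

Throughout, $G$ is a finitely generated group and $|g|$ denotes word length. A subsemigroup generated by a finite set $\Sigma$ is \emph{undistorted} if there is a constant $C>0$ with
\[ |s_1\cdots s_k|\geqslant k/C \qquad\text{for all } s_1,\dots,s_k\in\Sigma. \]
Such a semigroup does not contain $1$, and so it is proper. We write $x_+=\max\{x,0\}$ for $x\in\R$.

\begin{dfn}
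A function $f\colon G\to\R$ is a \emph{height function} if $\sup_{g}|f(gx)-f(g)|$ is finite for every $x\in G$. An element $t\in G$ is \emph{rising} if there is $N\geqslant1$ such that
\[ f(gt^N)\geqslant f(g)+1\qquad\text{for all } g\in G. \]
A subset of $G$ is \emph{connected} if any two of its elements are joined by a finite sequence in the subset whose consecutive terms commute. A \emph{rising family} is a non-empty, connected, conjugation-invariant set of rising elements.
\end{dfn}

For example, a homogeneous quasimorphism $f$ is a height function, and every $t$ with $f(t)>0$ is rising. For any height function, conjugates of rising elements are rising. We will use the following observation.

\begin{itemize}
\item[$(*)$] If $T$ is a non-empty connected set of rising elements, and $G$ is generated by elements each of which commutes with some member of $T$, then the conjugates of the members of $T$ form a rising family.
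\end{itemize}

Indeed, $G$ acts transitively on the connected components of the set of conjugates, and each generator preserves the component containing $T$.

\begin{lem}
\label{lem: criterion}
Let $\mathcal T$ be a rising family for a height function $f$ on $G$. Let $H\leqslant G$ be a finitely generated subgroup containing a positive power of every element of $\mathcal T$. Then $H$ has an undistorted finitely generated subsemigroup $P$ with
\[ H=PP^{-1}=P^{-1}P. \]
\end{lem}

\begin{proof}
Consider the subsemigroup
\[ Q=\{h\in H \mid f(gh)\geqslant f(g)+1 \text{ for all } g\in G\}. \]
Every element of $\mathcal T$ has a positive power in $Q$. If $a\in Q$ and $x\in H$, then $xa^K$ and $a^Kx$ lie in $Q$ for all large $K$. A product $h$ of $k$ elements of $Q$ satisfies $f(h)\geqslant f(1)+k$, while $|f(h)-f(1)|$ is at most a constant multiple of the length of $h$. Hence every finitely generated subsemigroup of $Q$ is undistorted.

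Let $X=X^{-1}$ be a finite generating set of $H$, and fix $\tau\in\mathcal T$. For each $x\in X$ choose a sequence in $\mathcal T$ from $\tau$ to $x\tau x^{-1}$ whose consecutive terms commute. Raise all the terms of these finitely many sequences to one common positive power, so that they lie in $Q$. We obtain $t\in Q$ and, for each $x\in X$, a sequence
\[ t=t_0,\ t_1,\ \dots,\ t_m=xtx^{-1} \]
in $Q$ whose consecutive terms commute. Choose $K\geqslant1$ so large that the elements
\[ t,\qquad xt^K,\qquad t^Kx,\qquad t_i^{-1}t_{i+1}^K\quad(0\leqslant i<m) \]
lie in $Q$ for every $x\in X$ and its sequence. Let $P$ be the semigroup they generate, and put $P^1=P\cup\{1\}$.

Write $a\preccurlyeq b$ if $a^{-1}b\in P^1$. This relation is transitive and left-invariant. Since $t_i$ and $t_{i+1}$ commute, for $r\geqslant0$ we have
\begin{equation}
\label{eq: transfer}
t_i^{-r}\,t_{i+1}^{Kr}=t_{i+1}^{Kr}\,t_i^{-r}=(t_i^{-1}t_{i+1}^K)^r\in P^1.
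\end{equation}
Therefore, with $r'=K^mr$,
\[ t^r\preccurlyeq t_1^{Kr}\preccurlyeq\dots\preccurlyeq t_m^{r'}=xt^{r'}x^{-1}\preccurlyeq xt^{r'}x^{-1}\cdot xt^K=xt^{r'+K}. \]
So $ht^r\preccurlyeq hxt^{r'+K}$ for every $h\in H$. By induction on word length, for each $h\in H$ there is $r\geqslant0$ with $1\preccurlyeq ht^r$. Then $ht^{r+1}\in P$, and thus $h\in PP^{-1}$.

For the other side, write $a\preccurlyeq' b$ if $ba^{-1}\in P^1$. This relation is transitive and right-invariant, and \eqref{eq: transfer} gives
\[ t^r\preccurlyeq' xt^{r'}x^{-1}\preccurlyeq' t^Kx^{-1}\cdot xt^{r'}x^{-1}=t^{r'+K}x^{-1}. \]
As before, for each $h\in H$ there is $r\geqslant1$ with $t^rh\in P$, and so $h\in P^{-1}P$.
\end{proof}

Our next aim is a height function on $\Out(F_n)$. We recall what we need about subfactor projections.

Let $Y$ be a conjugacy class of free factors of rank two in $F_n$, where $n\geqslant3$. Its \emph{Farey graph} has as vertices the conjugacy classes of rank-one free factors of $Y$. Two vertices are adjacent when they are represented by the two members of a basis. Given a marked graph $\Gamma$, the core of the cover of $\Gamma$ corresponding to $Y$ is a graph of rank two. Its embedded circles give a set of vertices $\pi_Y(\Gamma)$ of diameter at most $1$. This construction is $\Out(F_n)$-equivariant.

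Two such classes $Y\neq Z$ are \emph{disjoint} if they are vertex groups of a single free splitting of $F_n$. If they are not disjoint, let $\pi_Y(Z)$ be the union of the sets $\pi_Y(\Gamma)$ over all marked graphs $\Gamma$ having a subgraph with fundamental group $Z$.

\begin{thm}[Bestvina--Feighn~\cite{bf}; Taylor~{\cite[Theorem 1.1]{taylor}}]
\label{thm: projections}
There is a constant $M$, depending only on $n$, such that whenever $Y\neq Z$ are not disjoint we have $\diam\pi_Y(Z)\leqslant M$, and every marked graph $\Gamma$ satisfies
\[ \min\big\{\diam\big(\pi_Y(Z)\cup\pi_Y(\Gamma)\big),\ \diam\big(\pi_Z(Y)\cup\pi_Z(\Gamma)\big)\big\}\leqslant M. \]
\end{thm}

The group $\GL_2(\Z)$ is non-elementary hyperbolic, and so it has a non-zero homogeneous quasimorphism $\chi$ by~\cite{ef}. Fix $\alpha\in\GL_2(\Z)$ with $\chi(\alpha)>0$.

Fix a basis $x_1,\dots,x_n$ of $F_n$, and put $A_{ij}=\langle x_i,x_j\rangle$ for $i<j$. An automorphism is \emph{supported on} $A_{ij}$ if it maps $A_{ij}$ onto itself and fixes the other members of the basis. Let $t_{ij}$ be an automorphism supported on $A_{ij}$ which induces $\alpha$ on the abelianisation of $A_{ij}$.

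\begin{lem}
\label{lem: height}
For $n\geqslant3$ there is a height function on $\Out(F_n)$ for which every $t_{ij}$ is rising.
\end{lem}

\begin{proof}
Put $G=\Out(F_n)$. Let $S$ consist of the Nielsen generators and their inverses; each of them is supported on some $A_{ij}$. Let $R$ be the rose marked by our basis. The letters $Y$ and $Z$ denote conjugacy classes of free factors of rank two.

The \emph{colour} of $Y$ is its image in $H_1(F_n;\Z/2\Z)$. There are finitely many colours. Disjoint factors have independent images, so distinct factors of the same colour are not disjoint.

\medskip
\noindent\textbf{Step 1:} We equip each Farey graph with a signed distance, and collect the estimates we need.
\medskip

Let $v_0$ be the vertex $\pm(1,0)$ of the standard Farey graph. The square of any element of its stabiliser in $\GL_2(\Z)$ is a power of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and this matrix is conjugate to its inverse. Hence $\chi$ vanishes on the stabiliser. It follows that
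\[ q(v,w)=\sup\{\chi(a^{-1}b)\mid av_0=v,\ bv_0=w\} \]
differs from each of the numbers $\chi(a^{-1}b)$ by at most twice the defect of $\chi$. Consequently
\[ q(u,v)+q(v,w)-q(u,w)\qquad\text{and}\qquad q(v,\alpha^Nv)-N\chi(\alpha) \]
are uniformly bounded. The function $q$ is $\GL_2(\Z)$-invariant. So it is bounded on pairs of adjacent vertices, and it makes sense on the Farey graph of any $Y$, independently of a choice of basis.

For $g\in G$ choose a vertex $p_Y(g)\in\pi_Y(gR)$. For $Z\neq Y$ of the same colour as $Y$ choose a vertex $p_Y(Z)\in\pi_Y(Z)$. If each of $a,b$ is an element of $G$ or such a factor, let $d_Y(a,b)$ be the distance between $p_Y(a)$ and $p_Y(b)$, and let $q_Y(a,b)=q(p_Y(a),p_Y(b))$.

We claim that there is a constant $\kappa\geqslant1$ with the following properties.
\begin{itemize}
\item[(A)] $|q_Y(a,b)+q_Y(b,c)-q_Y(a,c)|\leqslant\kappa$ and $|q_Y(a,b)|\leqslant\kappa\,(d_Y(a,b)+1)$.
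\item[(B)] If $Y\neq Z$ have the same colour and $g\in G$, then
\[ \min\{d_Y(Z,g),d_Z(Y,g)\}\leqslant\kappa. \]
\item[(C)] $d_Y(g,gs)\leqslant\kappa$ for all $g\in G$ and $s\in S$.
\item[(D)] Let $t=t_{ij}$ and $Y=gA_{ij}$. Then $|q_Y(g,gt^N)-N\chi(\alpha)|\leqslant\kappa$ for all $N$. If $Z\neq Y$ and $h,h'\in g\langle t\rangle$, then $d_Z(h,h')\leqslant\kappa$. If moreover $Z$ has the colour of $Y$, then $d_Z(Y,h)\leqslant\kappa$.
\end{itemize}

Property (A) and the first part of (D) follow from what we said about $q$. Property (B) follows from Theorem~\ref{thm: projections}. So does the last part of (D), since $Y=hA_{ij}$ is carried by a subgraph of $hR$. By equivariance, (C) and the middle part of (D) will follow once we show that
\begin{equation}
\label{eq: collapse}
\pi_Z(R)\cap\pi_Z(\theta R)\neq\emptyset
\end{equation}
whenever $\theta$ is supported on $A_{ij}$ and $Z\neq A_{ij}$. (In (C) this leaves out only one factor for each $s\in S$.)

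To see \eqref{eq: collapse}, collapse the lifts of the petals $x_i$ and $x_j$ in the universal cover of $R$. The resulting $F_n$-tree $T$ is preserved by $\theta$, and so it is also a collapse of the universal cover of $\theta R$. Its vertex stabilisers are the conjugates of $A_{ij}$. A free factor of rank two contained in $A_{ij}$ is equal to $A_{ij}$, and therefore $Z$ fixes no point of $T$.

Take the minimal $Z$-invariant subtree of $T$, and collapse all but one $Z$-orbit of its edges. For $\Gamma=R$ as well as for $\Gamma=\theta R$, this splitting of $Z$ arises from the core of the $Z$-cover of $\Gamma$ by collapsing the components of the complement of one open edge. The core has rank two, so each of these components has rank one. A vertex group of the splitting thus lies in both $\pi_Z(R)$ and $\pi_Z(\theta R)$. This proves \eqref{eq: collapse}.

From now on $O(1)$ denotes a quantity bounded in terms of $\kappa$ and $n$ alone.

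\medskip
\noindent\textbf{Step 2:} We construct two height functions $u^+$ and $u^-$ for each colour.
\medskip

Let $\mathbf Y$ be the set of factors of a given colour. A \emph{chain ending at} $a\in G\cup\mathbf Y$ is a sequence $Y_1,\dots,Y_k$ in $\mathbf Y$, with $k\geqslant0$, such that, on setting $Y_0=1\in G$ and $Y_{k+1}=a$, for $1\leqslant i\leqslant k$ we have $Y_i\neq Y_{i+1}$ and
\[ d_{Y_i}(Y_{i-1},Y_{i+1})\geqslant3\kappa. \]

Every chain satisfies
\begin{equation}
\label{eq: start}
d_{Y_i}(1,Y_{i-1})\leqslant\kappa
\end{equation}
for $1\leqslant i\leqslant k$, and also for $i=k+1$ if $a\in\mathbf Y$. Indeed, this is trivial for $i=1$. If it holds for some $i\leqslant k$, then $d_{Y_i}(1,Y_{i+1})\geqslant2\kappa$, and (B) gives it for $i+1$ whenever $Y_{i+1}\in\mathbf Y$. The same induction, run from the other end, shows that a chain ending at $g\in G$ satisfies
\begin{equation}
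\label{eq: end}
d_{Y_i}(Y_{i+1},g)\leqslant\kappa\qquad(1\leqslant i\leqslant k).
\end{equation}

Put $L=\kappa(5\kappa+1)$, and fix a sign $\pm$. The \emph{weight} of a chain is
\[ \sum_{i=1}^k w_i,\qquad\text{where } w_i=\big(\pm q_{Y_i}(Y_{i-1},Y_{i+1})-L\big)_+. \]
Chains can be truncated and redirected as follows.
\begin{itemize}
\item[(T)] Let $Y_1,\dots,Y_k$ be a chain ending at $g\in G$, and let $w_j>0$. Let $a\in G\cup\mathbf Y$ be distinct from $Y_j$, with $d_{Y_j}(a,g)\leqslant\kappa$. Then $Y_1,\dots,Y_j$ is a chain ending at $a$, of weight $w_1+\dots+w_j+O(1)$.
\end{itemize}
Indeed, $w_j>0$ and (A) give $d_{Y_j}(Y_{j-1},Y_{j+1})>5\kappa$, while \eqref{eq: end} gives $d_{Y_j}(Y_{j+1},a)\leqslant2\kappa$. Hence $d_{Y_j}(Y_{j-1},a)\geqslant3\kappa$. Among the first $j$ summands only the last one changes, and by (A) it changes by $O(1)$. Whenever we apply (T) at the last positive summand and there is none, we take the empty chain, which has weight $0$.

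Let $u^\pm(g)$ be the supremum of the weights of chains ending at $g$. By \eqref{eq: start} with $i=k$, only the empty chain ends at $1$, and so $u^\pm(1)=0$. By (C), and by (T) applied at the last positive summand,
\[ u^\pm(g)\leqslant u^\pm(gs)+O(1)\qquad\text{for all } g\in G,\ s\in S. \]
Thus $u^\pm$ is finite everywhere, and it is a height function.

\medskip
\noindent\textbf{Step 3:} Let $f$ be the sum of the functions $u^+-u^-$ over all colours. We claim that for $t=t_{ij}$, and for all $g\in G$ and $N\in\Z$,
\[ f(gt^N)-f(g)=N\chi(\alpha)+O(1). \]

Put $Y=gA_{ij}$, and let $h$ range over $g\langle t\rangle$. Fix a colour, and let $v^\pm(h)$ be the supremum of the weights of those chains ending at $h$ in which $Y$ does not occur. By (D) and (T) we have
\[ v^\pm(h)=v^\pm(g)+O(1). \]
If our colour is not that of $Y$, then $u^\pm=v^\pm$, and so this colour contributes $O(1)$ to $f(gt^N)-f(g)$.

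Now take the colour of $Y$, and put $\delta(h)=q_Y(1,h)$. We will show that
\begin{equation}
\label{eq: drift}
u^\pm(h)=v^\pm(h)+(\pm\delta(h))_++O(1).
\end{equation}

For the upper bound, it is enough to consider a chain $Y_1,\dots,Y_k$ ending at $h$ in which $Y$ occurs. If $Y=Y_l$ with $l<k$, then \eqref{eq: end} gives $d_{Y_{l+1}}(Y,h)\geqslant2\kappa$, contradicting (D). So $Y$ occurs only as $Y_k$. By \eqref{eq: start} and (A) we have $w_k=(\pm\delta(h))_++O(1)$. Applying (T) with $a=h$ at the last positive summand among $w_1,\dots,w_{k-1}$, we get $w_1+\dots+w_{k-1}\leqslant v^\pm(h)+O(1)$. This proves the upper bound.

For the lower bound, note that $u^\pm(h)\geqslant v^\pm(h)$. This suffices if $d_Y(1,h)<4\kappa$, since then $\delta(h)=O(1)$. Suppose that $d_Y(1,h)\geqslant4\kappa$, and take any chain ending at $h$ in which $Y$ does not occur. By (D) and (T), an initial segment $Y_1,\dots,Y_l$ of it is a chain ending at $Y$, of the same weight up to $O(1)$. By \eqref{eq: start} we have $d_Y(1,Y_l)\leqslant\kappa$, and so $d_Y(Y_l,h)\geqslant3\kappa$. Therefore $Y_1,\dots,Y_l,Y$ is a chain ending at $h$, and its last summand is $(\pm\delta(h))_++O(1)$. This proves \eqref{eq: drift}.

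Since $\delta_+-(-\delta)_+=\delta$, we conclude from (A) and (D) that
\[ f(gt^N)-f(g)=\delta(gt^N)-\delta(g)+O(1)=q_Y(g,gt^N)+O(1)=N\chi(\alpha)+O(1). \]
As $\chi(\alpha)>0$, the element $t$ is rising.
\end{proof}

We can now prove the main theorem. Artin groups are taken to have finitely many standard generators. A mapping class group is the group of isotopy classes of orientation-preserving homeomorphisms of a closed connected oriented surface with finitely many punctures, possibly none.

\begin{thm}
\label{thm: main}
Let $H$ be a subgroup of finite index in $G$, where $G$ is an infinite Artin group, an infinite mapping class group, or one of $\Aut(F_n)$ and $\Out(F_n)$ with $n\geqslant5$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $H$ has finitely many ends.
\item[\textup{(ii)}] $H=PP^{-1}$ for a proper finitely generated subsemigroup $P$.
\item[\textup{(iii)}] $H=PP^{-1}=P^{-1}P$ for an undistorted finitely generated subsemigroup $P$.
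\end{enumerate}
For $\Aut(F_n)$ and $\Out(F_n)$ these statements always hold.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). That (ii) implies (i) is Kielak's theorem~\cite{kielak}, valid for all finitely generated groups. The groups $G$ and $H$ have the same number of ends, and $H$ is finitely generated and contains a positive power of every element of $G$. By Lemma~\ref{lem: criterion}, it is therefore enough to find a rising family in $G$, assuming in the first two cases that $G$ has finitely many ends.

\medskip
\noindent\textbf{Step 1:} Artin groups.
\medskip

Join two standard generators $a,b$ by an edge when the length $m_{ab}$ of their braid relation is finite. This graph is connected, since otherwise $G$ is a free product of two infinite groups. Let $f\colon G\to\Z$ be the homomorphism sending each standard generator to $1$. Let $T$ consist of the standard generators, and of the elements $(ab)^{m_{ab}}$ for all edges $\{a,b\}$. All of these are rising. The element $(ab)^{m_{ab}}$ commutes with both $a$ and $b$, so $T$ is connected and $(*)$ applies.

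\medskip
\noindent\textbf{Step 2:} Mapping class groups.
\medskip

Let the surface have genus $\gamma$ and $p$ punctures. If $3\gamma-3+p\leqslant1$, then $G$ is either finite or virtually a non-abelian free group. So $3\gamma-3+p\geqslant2$. The curve graph, in which essential simple closed curves are adjacent when they are disjoint, is then connected.

For each essential curve $c$ there is a homogeneous quasimorphism on $G$ which does not vanish on the Dehn twist $T_c$. This is a special case of the main theorem of Bestvina, Bromberg and Fujiwara~\cite{bbf2}; for separating curves on closed surfaces it goes back to Endo and Kotschick~\cite{ek}. There are finitely many conjugacy classes of Dehn twists, and homogeneous quasimorphisms are class functions. Hence a suitable linear combination $f$ of these quasimorphisms vanishes on no $T_c$.

For each $c$ take the one of $T_c$ and $T_c^{-1}$ on which $f$ is positive. Twists about disjoint curves commute, and so these elements form a rising family.

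\medskip
\noindent\textbf{Step 3:} $\Aut(F_n)$ and $\Out(F_n)$.
\medskip

Take the height function of Lemma~\ref{lem: height}, or its pullback to $\Aut(F_n)$, and let $T$ be the set of all $t_{ij}$. Automorphisms supported on $A_{ij}$ and on $A_{kl}$ commute when $\{i,j\}\cap\{k,l\}=\emptyset$. For $n\geqslant5$ the disjointness graph on the two-element subsets of $\{1,\dots,n\}$ is connected, because two pairs which meet are both disjoint from some third pair. So $T$ is connected. Every Nielsen generator commutes with some $t_{kl}$, and $(*)$ applies.
\end{proof}

In the language of orders we obtain the following.

\begin{cor}
A group $H$ as in Theorem~\ref{thm: main} with finitely many ends has a left-invariant partial order whose cone is finitely generated, whose intervals are finite, and in which every finite set has an upper and a lower bound.
\end{cor}

\begin{proof}
Take the order defined by the semigroup in (iii). The equalities $H=PP^{-1}$ and $H=P^{-1}P$ provide upper and lower bounds. If $1<h<g$, then $h$ is a prefix of a positive word representing $g$. Such a word has at most $C|g|$ letters, so there are finitely many such $h$.
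\end{proof}

Lemma~\ref{lem: criterion} also applies to subgroups of infinite index.

\begin{cor}
The Torelli group of a closed surface of genus at least $3$ satisfies \textup{(iii)}.
\end{cor}

\begin{proof}
The Torelli group is finitely generated~\cite{johnson}, and contains all twists about separating curves. In genus at least $3$ the separating curves span a connected subgraph of the curve graph (a result of Farb and Ivanov, see~\cite{putman}). So the elements chosen in Step~2 above for separating curves already form a rising family.
\end{proof}

We now turn to obstructions. The first one settles the question for groups of subexponential growth. The averaging in its proof is that of Rosenblatt~\cite{rosenblatt}.

\begin{thm}
Let $G$ have subexponential growth, and let $P$ be a proper finitely generated subsemigroup which generates $G$ as a group. Then some non-zero homomorphism $G\to\R$ is non-negative on $P$. Consequently, a finitely generated group of subexponential growth is a fraction group if and only if its abelianisation is infinite.
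\end{thm}

\begin{proof}
Let $\Sigma$ be a finite generating set of $P$, and let $B_r$ be the ball of radius $r$ about $1$ with respect to $\Sigma\cup\Sigma^{-1}$. Put $U=P\cup\{1\}$. Then $U\neq G$, since otherwise $P$ would contain an element together with its inverse, and so be equal to $G$. We have $Us\subseteq U$ for $s\in\Sigma$, and equality cannot hold for all $s$. Hence
\[ D=\bigcup_{s\in\Sigma}(U\smallsetminus Us) \]
is not empty. The functions $c_g=\mathbf 1_U-\mathbf 1_{Ug}$ satisfy
\[ c_{gh}(x)=c_h(x)+c_g(xh^{-1}), \]
and it follows that $c_g$ is supported in $DB_{|g|}$.

Put $a_r=|D\cap B_r|$. This sequence is non-decreasing and grows subexponentially. So for each $k$ there is $r_k>k$ with $0<a_{r_k+k}\leqslant(1+1/k)\,a_{r_k-k}$. Taking the limit along a non-principal ultrafilter, define
\[ \varphi(g)=\lim_k\frac1{a_{r_k}}\sum_{x\in B_{r_k}}c_g(x). \]
The sum is at most $|B_{|g|}|\,a_{r_k+|g|}$ in absolute value, so the limit is finite. Replacing $c_g(x)$ by $c_g(xh^{-1})$ changes the sum by at most $|B_{|g|}|\,(a_{r_k+m}-a_{r_k-m})$, where $m=|g|+|h|$, and this is $o(a_{r_k})$. Therefore $\varphi$ is a homomorphism. For $s\in\Sigma$ the function $c_s$ is the indicator of $U\smallsetminus Us$. Hence $\varphi(s)\geqslant0$ and $\sum_{s\in\Sigma}\varphi(s)\geqslant1$.

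Conversely, let $\varphi\colon G\to\Z$ be a non-zero homomorphism. Choose a finite generating set of $G$ on which $\varphi\geqslant0$. It generates a proper subsemigroup $P$. Since $G$ contains no free subsemigroup of rank two, we have $aP\cap bP\neq\emptyset$ for all $a,b\in P$. So $PP^{-1}$ is a subgroup, and it is equal to $G$.
\end{proof}

The second obstruction shows that (ii) and (iii) differ in general. A hyperbolic group which maps onto $\Z$ with infinite finitely generated kernel satisfies (ii), with $P$ the preimage of the non-negative integers, but by the following it does not satisfy (iii).

\begin{prop}
If $G=PP^{-1}$ for an undistorted finitely generated subsemigroup $P$, then $G$ is not a non-elementary relatively hyperbolic group.
\end{prop}

\begin{proof}
Suppose that it is, and take the Cayley graph with respect to the generators of $P$. For $\lambda\in(0,1)$, give length $\lambda^r$ to each edge at distance $r$ from $1$. The completion of this metric space is compact, and the added points form the Floyd boundary. By Gerasimov~\cite{gerasimov}, for some $\lambda$ there is an equivariant map from the Floyd boundary to the Bowditch boundary. The group $G$ fixes no point of the latter, and hence no point of the former.

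Let $s$ be a generator of $P$, and let $x\in G$. For each $r\geqslant1$ there are $u,v\in P$ with $s^ru=xs^rv$. Follow positive words for $u$ and $v$, starting at $s^r$ and at $xs^r$. After $k$ steps either path is at distance at least $(r+k)/C-|x|$ from $1$. So the Floyd lengths of both paths tend to $0$ as $r\to\infty$, and so does the Floyd distance from $s^r$ to $xs^r$. Any accumulation point of the sequence $(s^r)$ is thus a boundary point fixed by every $x\in G$. This is a contradiction.
\end{proof}

\end{document}
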